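\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ie}{\emph{i.e.}}
\newcommand{\cf}{\emph{cf.}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\Div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{\bf Spectral analysis of a photonic crystal
with a defect mode inside a band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
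\noindent We study electromagnetic waves in a lossless
three-dimensional periodic medium whose permittivity is modified in
a bounded region. We show that such a defect can create an
eigenvalue in the interior of a spectral band, so that no general
theorem on the absence of embedded defect eigenvalues holds for
periodic Maxwell operators. All coefficients are smooth and
positive, the eigenfields decay exponentially, every frequency from
an open interval occurs, and the defect can be arbitrarily weak. In
our first example both the crystal and the defect are isotropic. In
the second they are non-magnetic and uniaxial.
\end{abstract}

\section{Introduction}

This paper is a contribution to the theory of \emph{local defects
in periodic media}. Consider a lossless material filling~$\R^3$,
with permittivity~$\eps$ and permeability~$\mu$. A time-harmonic
electric field of frequency $\sqrt\lambda$ satisfies
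\begin{equation}\label{Maxwell}
  \curl \mu^{-1} \curl E = \lambda \, \eps E \,.
\end{equation}
If the coefficients $\eps_0,\mu_0$ are periodic in all three
directions, one speaks of a \emph{photonic crystal}. Its spectrum
consists of bands, possibly separated by gaps. A \emph{defect} is a
change of~$\eps_0$ on a bounded set. It is well known that a defect
can trap light at a frequency from a gap~\cite{FK}. At a frequency
inside a band the crystal carries waves to infinity, and a trapped
field is expected to leak away. Whether \emph{embedded} defect
eigenvalues are indeed always absent is a problem raised for
photonic crystals in Kuchment's survey~\cite{Ku01}; see
also~\cite{Ku16}.

For periodic Schr\"odinger operators, Kuchment and
Vainberg~\cite{KV00} excluded such eigenvalues under the hypothesis
that every irreducible component of the complex Fermi surface
meets the real space in a hypersurface. The discrete counterpart
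was settled by Liu~\cite{Liu}. In the opposite direction, embedded
defect states exist on periodic graphs. They are either compactly
supported~\cite{KV06} or, in the multilayer constructions of
Shipman~\cite{Sh14,Sh20}, exponentially decaying; see~\cite{CS} for
recent work on homogenized graphs. For Maxwell's equations, the
examples known to us are of a different nature. They use rough
coefficients for which unique continuation fails~\cite{De}, shells
of vanishing permittivity~\cite{MA}, or two-dimensional crystals
with the defect tuned to an isolated degeneracy of the
bands~\cite{VBCR}. We know of no earlier example in~$\R^3$ with
smooth positive coefficients and with the eigenvalue in the
interior of a band.

The mechanism we use is seen most simply in the model of Kondej and
Krej\v{c}i\v{r}\'{\i}k~\cite{KK}, a quantum particle attracted by
two parallel lines (for acoustic waveguides it appears
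in~\cite{ELV}). The reflection exchanging the lines splits their
Hamiltonian into an even and an odd channel with \emph{different}
essential spectra. A perturbation respecting the reflection binds a
state below the odd threshold, and its energy can lie inside the
even continuum.

Two obstacles arise when this idea is applied to a crystal. First,
a reflection of~$\R^3$ moves the quasi-momentum, so it does not
separate one band from another. We replace parity by
\emph{polarization}. Writing $x=(x',x_3)$ with $x'\in\R^2$, we take
the isotropic crystal
\begin{equation}\label{crystal}
  \eps_0(x) := \frac{q(x_3)}{p(x')} \,,
  \qquad
  \mu_0(x) := \frac{p(x')}{q(x_3)} \,,
\end{equation}
where $p,q$ are smooth, positive and periodic. Its fields split
into an \emph{electric channel} ($E_3=0$) and a \emph{magnetic
channel} ($H_3=0$, where $H$ is the magnetic field), governed
respectively by
\begin{equation}\label{LL}
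  L := -\frac{1}{pq} \Div pq \, \nabla
  \qquad\mbox{and}\qquad
  \tilde L := -pq \, \Div \frac{1}{pq} \, \nabla \,.
\end{equation}
Second, \emph{no} non-trivial isotropic defect respects this
splitting (Remark~\ref{Rem.coupling}). However, it is enough that
the defect respect a single field. We achieve this by making
$\eps/\eps_0$ a function of the stream function of that field,
which turns the linear problem into a semilinear one.

Our results are the following.
\medskip \\
$\bullet$ \emph{The two channels.} In Section~\ref{Sec.operator} we
define the Maxwell operator $M_{\eps,\mu}$ and reduce the Floquet
spectrum of the crystal~\eqref{crystal} to those of~$L$
and~$\tilde L$.
\medskip \\
$\bullet$ \emph{Essential spectrum.} In Section~\ref{Sec.ess} we
give explicit $p,q$ and a number $\lambda_-\in(0,\frac12)$ such
that $(\lambda_-,1)$ is free of the spectrum of~$L$, but lies in
the interior of the second band of the crystal.
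\medskip \\
$\bullet$ \emph{Embedded eigenvalues in isotropic media.} The main
result is Theorem~\ref{Thm.main} in Section~\ref{Sec.point}. For
every $\lambda\in(\lambda_-,1)$ and $\kappa\in(0,\lambda_-/\lambda)$
there is a smooth scalar~$\eps$, equal to~$\eps_0$ outside a
compact set, such that
$$
  \kappa\,\eps_0 \le \eps \le \eps_0
  \qquad\mbox{and}\qquad
  \lambda \in \sigma_\mathrm{p}(M_{\eps,\mu_0}) \,.
$$
The eigenfield decays exponentially and has unbounded support.
For~$\lambda$ close to~$\lambda_-$ the defect can thus be
arbitrarily weak.
\medskip \\
$\bullet$ \emph{Embedded eigenvalues in non-magnetic media.} In
Section~\ref{Sec.uni} we obtain an analogous result with $\mu=1$
and a uniaxial permittivity. There the spectrum is the whole
half-line $[0,\infty)$.

\medskip

Each example needs either a non-constant permeability or
anisotropy. We make no claim about media which are both isotropic
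and non-magnetic.

Several of our tools are borrowed. Decoupling of polarizations in
special inhomogeneous media is classical, \cf~\cite{Us}, and so is
the opening of gaps by high contrast~\cite{HL}. Coefficients
depending on a stream function, and the dual variational principle
for them, come from plasma equilibria~\cite{BB}. Semilinear
equations with the spectral parameter in a gap have been studied
extensively~\cite{AL,Pa}. We need a nonlinearity which vanishes
near zero and has a prescribed bound on its slope, so we give a
full proof, based on the concentration-compactness method of
Lions~\cite{Li}.

We end the introduction with notation. ``Periodic'' means
$\Z^d$-periodic, and $Q_d:=(-\frac12,\frac12)^d$. A function~$u$ is
$k$-quasi-periodic if $\e^{-ik\cdot x}u$ is periodic. The symbols
$\nabla'$, $\Div'$, $\Delta'$ refer to the variables~$x'$, and
$e_3:=(0,0,1)$, so that
$\nabla u\times e_3=(\partial_2u,-\partial_1u,0)=\curl(u e_3)$. We
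write $W^{n,2}:=W^{n,2}(\R^3)$, and $\sigma_\mathrm{p}$,
$\sigma_\mathrm{ess}$ stand for the point and essential spectrum.

\section{The Maxwell operator and its channels}\label{Sec.operator}

Throughout, $\eps$ and~$\mu$ are smooth, bounded and uniformly
positive definite functions on~$\R^3$, with values in the real
symmetric $3\times3$ matrices. They are scalar until
Section~\ref{Sec.uni}.

\subsection{The self-adjoint realization}

We denote by $M_{\eps,\mu}$ the non-negative self-adjoint operator
in $L^2(\R^3;\C^3)$, with the weight~$\eps$, associated with the
closed form
$$
  E \mapsto \int_{\R^3} \mu^{-1}\curl E\cdot\overline{\curl E} \,,
  \qquad
  E,\ \curl E \in L^2(\R^3;\C^3) \,.
$$
Smooth compactly supported fields form a core of this form. Hence
any non-zero solution of~\eqref{Maxwell} with $E,\curl E\in L^2$ is
an eigenfield of $M_{\eps,\mu}$. If $\lambda>0$, it automatically
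satisfies $\Div\eps E=0$. We call it a \emph{localized mode} if it
is smooth, decays exponentially together with all its derivatives,
and has unbounded support.

Let $\eps_0,\mu_0$ be periodic and $k\in\R^3\setminus2\pi\Z^3$. The
positive~$\lambda$ for which~\eqref{Maxwell} has a non-zero
$k$-quasi-periodic solution (a \emph{Bloch wave}) are denoted by
$\Lambda_1(k)\le\Lambda_2(k)\le\dots$, with multiplicities. Bloch
waves are smooth by elliptic regularity. The closure of the range
of~$\Lambda_j$ is the $j$-th \emph{band}.

\begin{lemma}\label{Lem.Weyl}
If $\eps-\eps_0$ has compact support, then every $\Lambda_j(k)$
belongs to $\sigma_\mathrm{ess}(M_{\eps,\mu_0})$.
\end{lemma}
\begin{proof}
Let~$E$ be a Bloch wave with $\lambda=\Lambda_j(k)$. Take
$\varphi\in C_0^\infty(\R^3)$ equal to~$1$ on the unit ball and set
$E_n(x):=\varphi(x/n-ne_3)E(x)$. The supports of~$E_n$ escape to
infinity, so they eventually miss the defect. Since~$|E|$ is
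periodic, $\|E_n\|\ge c\,n^{3/2}$ for large~$n$, with $c>0$. Every
term of $(M_{\eps,\mu_0}-\lambda)E_n$ contains a derivative of the
cut-off, so its norm is $O(n^{1/2})$. Weyl's criterion applies.
\end{proof}

\subsection{Scalar periodic operators}

Let $T=-\rho^{-1}\Div A\nabla$ in $L^2(\R^d,\rho\,\D x)$, where the
function $\rho>0$ and the real positive definite matrix~$A$ are
smooth and periodic. We use the following standard facts of Floquet
theory~\cite{Ku16}. The eigenvalues
$\lambda_1(k)\le\lambda_2(k)\le\dots$ of the operator $T(k)$, acting
on $k$-quasi-periodic functions, are continuous in $k\in\R^d$, and
the union of their ranges is $\sigma(T)$. One has $\lambda_1(0)=0$
and $\lambda_1(k)>0$ for $k\notin2\pi\Z^d$. Finally, by the minimax
principle,
\begin{equation}\label{bracketing}
  \lambda_j^N \le \lambda_j(k) \le \lambda_j^D \,,
\end{equation}
where $\lambda_j^N$ and $\lambda_j^D$ are the Neumann and Dirichlet
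eigenvalues on~$Q_d$.

\begin{lemma}\label{Lem.decay}
Let $d=3$ and $\lambda\notin\sigma(T)$. Let $u\in W^{2,2}$ be smooth
and non-zero, and let $(T-\lambda)u$ have compact support. Then~$u$
and all its derivatives decay exponentially. If, moreover,
$u$~solves in~$\R^3$ a homogeneous linear second order elliptic
equation with smooth real coefficients, then $\nabla'u$ has
unbounded support.
\end{lemma}
\begin{proof}
The decay follows by the Combes--Thomas argument~\cite{CT}. Put
$r:=(1+|x|^2)^{1/2}$ and $r_n:=r/(1+r/n)$. Each~$r_n$ is bounded,
and its first and second derivatives are bounded uniformly in~$n$.
Therefore $\e^{cr_n}T\e^{-cr_n}-T$ has norm $O(c)$ from $W^{2,2}$
to~$L^2$ as $c\to0$, uniformly in~$n$. As $T-\lambda$ is an
isomorphism of these spaces, for a small $c>0$ we get
$$
  \|\e^{cr_n}u\|_{W^{2,2}}
  \le C\,\|\e^{cr_n}(T-\lambda)u\|_{L^2} \le C' \,.
$$
Thus $\e^{cr}u\in L^2$. Interior elliptic estimates on unit balls,
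which are uniform by periodicity, give the pointwise decay of all
derivatives.

Suppose that $\nabla'u=0$ outside a ball. On each horizontal
plane~$u$ is then constant outside that ball, and the constant is
zero by the decay. By Aronszajn's theorem~\cite{Ar}, a solution of
such an elliptic equation which vanishes on an open set vanishes
identically. This contradicts $u\ne0$.
\end{proof}

\subsection{The crystal with two polarizations}

Let $\eps_0,\mu_0$ be given by~\eqref{crystal}. The operator~$L$
of~\eqref{LL} is self-adjoint in $L^2(\R^3,pq\,\D x)$ with domain
$W^{2,2}$, and it separates:
$$
  L = L'+L_3 \,, \qquad
  L' := -p^{-1}\Div' p\,\nabla' \,, \qquad
  L_3 := -q^{-1}\partial_3\, q\,\partial_3 \,.
$$
The substitution $(p,q)\mapsto(1/p,1/q)$ exchanges~$L$
with~$\tilde L$ and $\eps_0$ with~$\mu_0$.

\begin{lemma}\label{Lem.intertwine}
Let~$u$ be smooth and $E:=p\,\nabla u\times e_3$. Then
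\begin{equation}\label{intertwine}
  \curl\mu_0^{-1}\curl E = \eps_0\, p\,\nabla(Lu)\times e_3 \,.
\end{equation}
\end{lemma}
\begin{proof}
Since~$p$ does not depend on~$x_3$, we have
$\curl E=p\,(\nabla'\partial_3u,L'u)$. Since~$q$ does not depend
on~$x'$, it follows that
\begin{equation}\label{magnetic}
  \mu_0^{-1}\curl E = q\,(\nabla'\partial_3u,L'u)
  = \nabla(q\,\partial_3u)+q\,(Lu)\,e_3 \,.
\end{equation}
The curl of the last expression is $q\,\nabla(Lu)\times e_3$, and
$q=\eps_0p$.
\end{proof}

The next statement is the counterpart of the decomposition into
even and odd functions in~\cite{KK}.

\begin{proposition}\label{Prop.split}
Let $k=(k',k_3)\in\R^3$ with $k'\notin2\pi\Z^2$. Then the sequence
$\Lambda_j(k)$ is the union of the eigenvalues of $L(k)$ and
$\tilde L(k)$, counting multiplicities.
\end{proposition}
\begin{proof}
All eigenvalues of $L(k)$ and $\tilde L(k)$ are positive. Fix
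$\lambda=\omega^2$ with $\omega>0$. Bloch waves correspond to
$k$-quasi-periodic solutions of
\begin{equation}\label{system}
  \curl E=\omega\mu_0H \,, \qquad \curl H=\omega\eps_0E \,.
\end{equation}
This system is invariant under $(E,H,p,q)\mapsto(H,E,1/p,1/q)$. We
show that $(E,H)\mapsto(H_3/q,\,qE_3)$ is an isomorphism of its
solution space onto
$\Ker(L(k)-\lambda)\oplus\Ker(\tilde L(k)-\lambda)$.

Express $E_1,E_2$ from the second equation in~\eqref{system} and
insert them into the third component of the first one. With
$H':=(H_1,H_2)$, this gives
$$
  \lambda\,pH_3=\partial_3\Div'(pH')-\Div'(p\,\nabla'H_3) \,.
$$
Put $U:=H_3/q$. The identity $\Div\mu_0H=0$ reads
$\Div'(pH')=-pq\,\partial_3U$, whence $LU=\lambda U$. By the
symmetry, $\tilde L(qE_3)=\lambda\,qE_3$.

Suppose that $E_3=H_3=0$. On each horizontal plane $E':=(E_1,E_2)$
then satisfies $\partial_1E_2=\partial_2E_1$ and
$\Div'(\eps_0E')=0$. As $k'\notin2\pi\Z^2$, Fourier expansion gives
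$E'=\nabla'\phi$ with a quasi-periodic~$\phi$. Integration by parts
yields $\int_{Q_2}\eps_0|E'|^2=0$. So the map is injective.

If $u\in\Ker(L(k)-\lambda)$, then $E=p\,\nabla u\times e_3$ solves
\eqref{Maxwell} by Lemma~\ref{Lem.intertwine}, and
by~\eqref{magnetic} its image is $(L'u/\omega,0)$. The
operator~$L'$ commutes with~$L$ and is injective on
$k$-quasi-periodic functions, so it maps the finite-dimensional
space $\Ker(L(k)-\lambda)$ onto itself. Together with the symmetry,
this proves surjectivity.
\end{proof}

\begin{remark}[Isotropic defects couple the channels]
\label{Rem.coupling}
For $E=p\,\nabla u\times e_3$ one has $\Div\eps_0E=0$. The
constraint $\Div\eps E=0$ of a perturbed isotropic medium therefore
requires $\nabla'(\eps/\eps_0)$ to be parallel to $\nabla'u$. If
this holds for all~$u$, then $\eps/\eps_0$ depends on~$x_3$ only,
and a defect with this property is trivial. For a single~$u$, on
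the other hand, it holds whenever $\eps/\eps_0$ is a function
of~$u$.
\end{remark}

\section{The essential spectrum}\label{Sec.ess}

We now specify the crystal. Put $\delta:=1/200$ and fix a smooth
non-increasing function $P:[0,\infty)\to[\delta,1]$ with $P=1$ on
$[0,\frac15]$ and $P=\delta$ on $[\frac14,\infty)$. Let $p,q$ be the
periodic functions given by
\begin{equation}\label{pq}
  p(x'):=P(|x'|) \quad\mbox{on } Q_2 \,,
  \qquad
  q(x_3):=P(|x_3|) \quad\mbox{on } Q_1 \,.
\end{equation}
The weight~$p$ is large on isolated discs, whereas $1/p$ is large
on a connected set. This is what distinguishes the two channels.

\begin{theorem}[Essential spectrum]\label{Thm.ess}
Assume \eqref{crystal} and~\eqref{pq}.
\begin{enumerate}
\item The number $\lambda_-:=\max\big(\sigma(L)\cap[0,1)\big)$
exists and lies in $(0,\frac12)$.
\item The range of~$\Lambda_2$ contains $(0,1)$. Consequently,
$(0,1)\subset\sigma_\mathrm{ess}(M_{\eps,\mu_0})$ whenever
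$\eps-\eps_0$ has compact support.
\end{enumerate}
\end{theorem}

The proof needs one estimate for each channel.

\subsection{A gap in the electric channel}

\begin{lemma}\label{Lem.gap}
For every $k\in\R^3$, the first eigenvalue of $L(k)$ is at most
$95\,\delta$ and the second one is at least~$1$.
\end{lemma}
\begin{proof}
The eigenvalues of $L(k)$ are the sums of those of $L'(k')$ and
$L_3(k_3)$. We apply~\eqref{bracketing} to $-w^{-1}\Div w\nabla$ on
$Q_d$, where $w(y):=P(|y|)$ and $d=1,2$. Let $B:=\{|y|<\frac15\}$.

The function $\varphi(y):=\min\{1,(2-4|y|)_+\}$ vanishes on
$\partial Q_d$, and $w=\delta$ on the support of its gradient. Thus
$\int w|\nabla\varphi|^2$ equals $3\pi\delta$ for $d=2$ and
$8\delta$ for $d=1$, while $\int w\varphi^2\ge|B|$. This gives
$\lambda_1^D\le75\,\delta$ and $\lambda_1^D\le20\,\delta$,
respectively.

For the lower bound we integrate over the level sets of the weight,
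as in~\cite{DK}. Let $u\in W^{1,2}(Q_d)$ satisfy $\int_Bu=0$. For
$s\in(0,1)$, the set $\Omega:=\{w>s\}$ contains~$B$ and is either
$Q_d$ or a ball of radius at most~$\frac14$. In both cases its
first positive Neumann eigenvalue is at least~$\pi^2$.
Let~$u_\Omega$ be the mean of~$u$ over~$\Omega$. From $\int_Bu=0$ we
get $|B|\,|u_\Omega|^2\le\int_B|u-u_\Omega|^2$, and so
$$
  \int_\Omega|u|^2
  \le \Big(1+\frac{|\Omega|}{|B|}\Big)\int_\Omega|u-u_\Omega|^2
  \le \frac{1+25/\pi}{\pi^2}\int_\Omega|\nabla u|^2
  \le \int_\Omega|\nabla u|^2 \,.
$$
Integrating over~$s$, we obtain $\int w|u|^2\le\int w|\nabla u|^2$
on a subspace of codimension one. Hence $\lambda_2^N\ge1$.
\end{proof}

\subsection{A wide band in the magnetic channel}

\begin{lemma}\label{Lem.wide}
For $k=(\pi,0,0)$ one has $\tilde L(k)\ge2$.
\end{lemma}
\begin{proof}
Put $m:=1/p$. Dropping the derivative in~$x_3$, it suffices to
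prove
\begin{equation}\label{wide}
  \int_{Q_2} m\,|u|^2 \le \frac12\int_{Q_2} m\,|\nabla'u|^2
\end{equation}
for smooth~$u$ which are antiperiodic in~$x_1$. Let
$x_2\in(0,\frac12)$ and $y\in(\frac14,\frac12)$. The function
$m(x_1,\cdot)$ is non-decreasing on $(0,\frac12)$ and equals
$1/\delta$ on $(\frac14,\frac12)$. It is therefore at least
$m(x_1,x_2)$ between~$x_2$ and~$y$, and the Schwarz inequality
gives
$$
  (m|u|^2)(x_1,x_2)
  \le \frac2\delta\,|u(x_1,y)|^2
  + \int_0^{1/2}(m|\partial_2u|^2)(x_1,s)\,\D s \,.
$$
We average over~$y$, integrate over~$x_2$ and~$x_1$, and add the
same estimate for $x_2<0$. With
$\Pi:=Q_2\cap\{|x_2|>\frac14\}$, the result is
$$
  \int_{Q_2}m|u|^2
  \le \frac4\delta\int_\Pi|u|^2+\frac12\int_{Q_2}m|\partial_2u|^2 \,.
$$
By antiperiodicity, the first term on the right is at most
$4\pi^{-2}\int_\Pi m|\partial_1u|^2$. Since $4\pi^{-2}<\frac12$, we
arrive at~\eqref{wide}.
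\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.ess}]
By Lemma~\ref{Lem.gap}, $\sigma(L)\subset[0,95\delta]\cup[1,\infty)$
with $95\delta<\frac12$. The first eigenvalue of $L(k)$ is positive
for $k\notin2\pi\Z^3$, so $\lambda_->0$.

Let $k=(s,0,0)$ with $s\in(0,\pi]$. By
Proposition~\ref{Prop.split}, $\Lambda_2(k)$ is continuous in~$s$.
The test function $\e^{isx_1}$ shows that both $L(k)$ and
$\tilde L(k)$ have an eigenvalue not exceeding~$s^2$, so that
$\Lambda_2(k)\le s^2$. At $s=\pi$, the two operators together have
only one eigenvalue below~$1$, by Lemmata~\ref{Lem.gap}
and~\ref{Lem.wide}. Thus $\Lambda_2(\pi,0,0)\ge1$, and $\Lambda_2$
takes every value in $(0,1)$. The last assertion follows from
Lemma~\ref{Lem.Weyl}.
\end{proof}

\section{The point spectrum}\label{Sec.point}

We first bind a state in a gap of the electric channel, for
arbitrary smooth positive periodic~$p$ and~$q$. Afterwards we
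return to the choice~\eqref{pq}.

\subsection{A semilinear equation in the gap}

In this subsection all functions are real. The inner product
$(\cdot,\cdot)$ and the norms $\|\cdot\|$ of~$L^2$ and
$\|\cdot\|_1$ of~$L^1$ refer to the measure $pq\,\D x$.

\begin{proposition}\label{Prop.soliton}
Let $\lambda>0$ and $\lambda\notin\sigma(L)$. Let~$\lambda_-$ be the
largest point of $\sigma(L)$ below~$\lambda$, and let
$c>\lambda-\lambda_-$. Then there exist $h\in C^\infty(\R)$,
vanishing near zero and with $0\le h'\le c$, and a smooth non-zero
$u\in W^{2,2}$ such that
\begin{equation}\label{semilinear}
  (\lambda-L)u=h(u) \,.
\end{equation}
\end{proposition}
\begin{proof}
Put $R:=(\lambda-L)^{-1}$ and $\theta:=1/c$. The operator~$R$ is
bounded from~$L^2$ to $W^{2,2}$. Recall that functions from
$W^{2,2}$ are continuous and tend to zero at infinity, and that the
embedding into continuous functions on a ball is compact. We shall
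find $v=h(u)$ as the solution of a maximization problem.

\smallskip\noindent
\emph{Step 1: The variational problem.} Fix an odd
$f\in C^\infty(\R)$ such that $f=0$ on $[0,1]$, $0<f'\le1$ on
$(1,\infty)$ and $f'=1$ on $[\frac32,\infty)$. For $t>0$ put
$\gamma(t):=s-f(s)$, where $s>1$ is determined by $f(s)=t$.
Then~$\gamma$ is continuous and non-decreasing, $\gamma(0+)=1$ and
$\gamma\le\frac32$. The function
$\Gamma(t):=\int_0^{|t|}\gamma$ is convex, satisfies
$|t|\le\Gamma(t)\le\frac32|t|$, and the graph of its subdifferential
is
\begin{equation}\label{graph}
  \big\{(t,\zeta):\zeta\in\partial\Gamma(t)\big\}
  =\big\{\big(f(s),\,s-f(s)\big):s\in\R\big\} \,.
\end{equation}
Since $t\,\Gamma'(t)\le\frac32\Gamma(t)$ for $t\ne0$, we also have
$\Gamma(rt)\le r^{3/2}\Gamma(t)$ for $r\ge1$. For
$v\in L^1\cap L^2$ define
$$
  \mathcal{Q}[v]:=(v,Rv)-\theta\|v\|^2 \,, \qquad
  N[v]:=\int_{\R^3}\Gamma(v)\,pq\,\D x \,, \qquad
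  S:=\sup_{N[v]\le1}\mathcal{Q}[v] \,.
$$
Because $\max\sigma(R)=(\lambda-\lambda_-)^{-1}>\theta$ and
$L^1\cap L^2$ is dense in~$L^2$, we have $S>0$. If $N[v]\le1$, then
$\|v\|_1\le1$ and
\begin{equation}\label{apriori}
  \mathcal{Q}[v]\le\|Rv\|_\infty-\theta\|v\|^2
  \le C\|v\|-\theta\|v\|^2 \,,
\end{equation}
so $S<\infty$. If $0<N[v]\le1$, choose $r\ge1$ with $N[rv]=1$. Then
$1\le r^{3/2}N[v]$ and $\mathcal{Q}[v]=r^{-2}\mathcal{Q}[rv]$.
Consequently,
\begin{equation}\label{scaling}
  \mathcal{Q}[v]\le S\,N[v]^{4/3}
  \qquad\mbox{whenever}\quad N[v]\le1 \,.
\end{equation}

\smallskip\noindent
\emph{Step 2: The supremum is attained.} Let~$v_n$ be a maximizing
sequence with $\mathcal{Q}[v_n]\ge S/2$. By~\eqref{apriori}, it is
bounded in~$L^2$ and $\|Rv_n\|_\infty\ge S/2$. Lattice translations
preserve $\mathcal{Q}$ and~$N$, so we may assume that the maximum
of $|Rv_n|$ is attained in $\overline{Q_3}$. A subsequence converges
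weakly in~$L^2$ to some~$v$. Along it, $Rv_n\to Rv$ uniformly on
$\overline{Q_3}$, and hence $v\ne0$.

Let~$\chi$ be the characteristic function of a ball centred at the
origin. Then
$$
  \mathcal{Q}[v_n]=\mathcal{Q}[\chi v_n]+\mathcal{Q}[(1-\chi)v_n]
  +2\big(R\chi v_n,(1-\chi)v_n\big) \,.
$$
The operator $R\chi$ is compact. Therefore the last term converges
to $2(R\chi v,(1-\chi)v)$, and
$\limsup\mathcal{Q}[\chi v_n]\le\mathcal{Q}[\chi v]$. The functional
$N[\chi\,\cdot\,]$ is convex and continuous on~$L^2$, whence
$N[\chi v]\le\liminf N[\chi v_n]\le1$. Moreover,
$N[(1-\chi)v_n]\le1-N[\chi v_n]$. Applying~\eqref{scaling} to the
middle term, we get
$$
  S\le\mathcal{Q}[\chi v]+S\big(1-N[\chi v]\big)^{4/3}
  +2\big(R\chi v,(1-\chi)v\big) \,.
$$
Now let the ball exhaust~$\R^3$. By monotone convergence,
$m:=N[v]\in(0,1]$, and~\eqref{scaling} yields
$$
  S\le\mathcal{Q}[v]+S(1-m)^{4/3}
  \le S\big(m^{4/3}+(1-m)^{4/3}\big) \,.
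$$
This forces $m=1$ and $\mathcal{Q}[v]=S$.

\smallskip\noindent
\emph{Step 3: The Euler--Lagrange equation.} Put $u:=Rv\ne0$ and
$z:=u-\theta v$, so that $(z,v)=S$. The set $\{N\le1\}$ is convex.
Differentiating~$\mathcal{Q}$ at~$v$ along segments in this set, we
find $(z,g)\le(z,v)$ whenever $N[g]\le1$. The function
$$
  \psi(t):=\sup\big\{(z,g):g\in L^1\cap L^2,\ N[g]\le t\big\} \,,
  \qquad t\ge0 \,,
$$
is concave and non-decreasing, with $\psi(0)=0$ and $\psi(1)=S$. It
is thus finite and has a supporting line at $t=1$, of slope
$\nu\ge0$. This means that
\begin{equation}\label{Lagrange}
  (z,g-v)\le\nu\,\big(N[g]-N[v]\big)
  \qquad\mbox{for all } g\in L^1\cap L^2 \,.
\end{equation}
The choice $g=2v$ shows that $\nu>0$. Next, take~$g$ equal to a
rational constant on an arbitrary bounded measurable set and to~$v$
elsewhere. Then~\eqref{Lagrange} implies
$z(x)/\nu\in\partial\Gamma(v(x))$ for almost every~$x$.
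By~\eqref{graph}, there is $s=s(x)$ such that
$$
  v=f(s) \,, \qquad
  u=\theta v+z=G(s) \,, \qquad\mbox{where}\quad
  G(s):=\theta f(s)+\nu\,\big(s-f(s)\big) \,.
$$
Since $G'=\theta f'+\nu(1-f')\ge\min\{\theta,\nu\}$, the
function~$G$ is a smooth diffeomorphism of~$\R$. Set
$h:=f\circ G^{-1}$. It is smooth, vanishes on $[-\nu,\nu]$, and its
derivative $(f'/G')\circ G^{-1}$ takes values in $[0,1/\theta]$.
The identity $v=h(u)$ is~\eqref{semilinear}.

Finally, $u\in W^{n,2}$ with $n\ge2$ implies $h(u)\in W^{n,2}$, and
then $u\in W^{n+2,2}$ by elliptic regularity. Hence~$u$ is smooth.
\end{proof}

\subsection{Embedded eigenvalues}

A solution of~\eqref{semilinear} determines a defect and its mode
at the same time.

\begin{theorem}[Defect modes]\label{Thm.mode}
Assume~\eqref{crystal}. Let $\lambda$ and~$\lambda_-$ be as in
Proposition~\ref{Prop.soliton}, and let
$\kappa\in(0,\lambda_-/\lambda)$. Then there is a smooth scalar
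function~$\eps$, equal to~$\eps_0$ outside a compact set and
satisfying $\kappa\,\eps_0\le\eps\le\eps_0$, such that~$\lambda$ is
an eigenvalue of $M_{\eps,\mu_0}$ with a localized mode.
\end{theorem}
\begin{proof}
Take $h$ and~$u$ from Proposition~\ref{Prop.soliton} with
$c:=(1-\kappa)\lambda>\lambda-\lambda_-$, and define
$$
  \eps:=\eps_0\Big(1-\frac{h'(u)}{\lambda}\Big) \,,
  \qquad
  E:=p\,\nabla u\times e_3 \,.
$$
The function~$\eps$ is smooth and obeys the stated bounds. As~$u$
tends to zero at infinity and~$h$ vanishes near zero, both $h(u)$
and $\eps-\eps_0$ have compact support. By~\eqref{semilinear} and
the chain rule, $\nabla(Lu)=(\lambda-h'(u))\nabla u$.
Lemma~\ref{Lem.intertwine} therefore gives
$$
  \curl\mu_0^{-1}\curl E
  =\eps_0\big(\lambda-h'(u)\big)E=\lambda\,\eps E \,.
$$
The function~$u$ solves the linear equation $(L-\lambda+V)u=0$ with
the smooth coefficient $V:=h(u)/u$, understood as zero where $u=0$.
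By Lemma~\ref{Lem.decay}, $E$~decays exponentially with all its
derivatives and has unbounded support. In particular, $E\ne0$.
\end{proof}

Combining Theorems~\ref{Thm.ess} and~\ref{Thm.mode}, we obtain the
main result.

\begin{theorem}[Embedded eigenvalues]\label{Thm.main}
Let $\eps_0,\mu_0$ be the smooth isotropic crystal given by
\eqref{crystal} and~\eqref{pq}, and let $\lambda_-\in(0,\frac12)$ be
as in Theorem~\ref{Thm.ess}. Let $\lambda\in(\lambda_-,1)$ and
$\kappa\in(0,\lambda_-/\lambda)$. Then there is a smooth scalar
function~$\eps$, with $\eps-\eps_0$ compactly supported and
$\kappa\,\eps_0\le\eps\le\eps_0$, such that $M_{\eps,\mu_0}$ has the
eigenvalue~$\lambda$ with a localized mode. This eigenvalue is an
interior point of the second band of the crystal and of
$\sigma_\mathrm{ess}(M_{\eps,\mu_0})$.
\end{theorem}

\begin{remark}
Identity~\eqref{intertwine} applies equally to Bloch solutions with
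complex quasi-momenta. For $\lambda\in(\lambda_-,1)$, the complex
Fermi surface of~$L$ thus supplies a part of the Fermi surface of
the crystal which has no real points. This is the situation ruled
out by the hypothesis of~\cite{KV00}. Note also that multiplying
$\eps$ and~$\mu$ by positive constants only rescales the spectrum,
so one may arrange that $\eps,\mu\ge1$.
\end{remark}

\section{Non-magnetic crystals}\label{Sec.uni}

Materials used at optical frequencies are usually non-magnetic. We
now show that embedded eigenvalues occur also for $\mu=1$, provided
that one admits uniaxial permittivities
\begin{equation}\label{uni}
  \eps_\beta:=\diag\big(a(x_3),\,a(x_3),\,\beta(x)\big) \,.
\end{equation}
The crystal corresponds to $\beta=b(x')$, with $a,b$ periodic. Here
every change of~$\beta$ respects the two channels, just as the
symmetric perturbations in~\cite{KK} do, and the argument is
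linear.

\begin{theorem}[Non-magnetic media]\label{Thm.uni}
There exist smooth positive periodic functions $a(x_3)$, $b(x')$ and
numbers $0<\lambda_-<\lambda_+$, $C_0>0$ with the following
property. For every $\lambda\in(\lambda_-,\lambda_+)$ there is a
smooth function~$\beta$, equal to~$b$ outside a compact subset
of~$\R^3$ and satisfying
$$
  \frac{b}{1+C_0(\lambda-\lambda_-)}\le\beta\le b \,,
$$
such that $M_{\eps_\beta,1}$ has the eigenvalue~$\lambda$ with a
localized mode. Moreover,
$\sigma(M_{\eps_b,1})=\sigma_\mathrm{ess}(M_{\eps_\beta,1})
=[0,\infty)$.
\end{theorem}

There are only countably many band edges, so all but countably many
of these eigenvalues are interior points of bands.

\subsection{The two channels}

For $E=\nabla u\times e_3$ we have
$\curl\curl E=\nabla(-\Delta u)\times e_3$ and
$\eps_\beta E=\nabla(au)\times e_3$. Hence~\eqref{Maxwell} holds
whenever $-\Delta u=\lambda au$. Take $u=\e^{isx_1}g(x_3)$, where
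$s>0$ and~$g$ is the periodic ground state of
$a^{-1}(-\partial_3^2+s^2)$. The corresponding eigenvalue is
continuous in~$s$ and lies between $s^2/\max a$ and $s^2/\min a$,
so it takes all positive values. By Lemma~\ref{Lem.Weyl} and the
closedness of the essential spectrum,
\begin{equation}\label{halfline}
  \sigma_\mathrm{ess}(M_{\eps_\beta,1})=[0,\infty)
  \qquad\mbox{whenever $\beta-b$ has compact support.}
\end{equation}

In the other channel we put $H:=\nabla u\times e_3$ and
$E:=\eps_\beta^{-1}\curl H$. As in~\eqref{magnetic},
$$
  E=\nabla(a^{-1}\partial_3u)+(T_\beta u)\,e_3 \,,
  \qquad
  T_\beta:=-\beta^{-1}\Delta'-\partial_3\,a^{-1}\partial_3 \,.
$$
Consequently,
\begin{equation}\label{extraordinary}
  T_\beta u=\lambda u
  \quad\Longrightarrow\quad
  \curl E=\lambda H
  \quad\mbox{and}\quad
  \curl\curl E=\lambda\,\eps_\beta E \,.
\end{equation}
For the crystal itself, $T:=T_b=-b^{-1}\Div\diag(1,1,b/a)\nabla$ is
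self-adjoint in $L^2(\R^3,b\,\D x)$ with domain $W^{2,2}$. It is the
sum of the non-negative operators $T':=-b^{-1}\Delta'$ and
$T_3:=-\partial_3a^{-1}\partial_3$, which act in different
variables. In particular, $\sigma(T)=\sigma(T')+\sigma(T_3)$.

\subsection{A gap in the magnetic channel}

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to~$1$ on
$[0,\frac12]$ and to~$0$ on $[1,\infty)$. For $\eta\in(0,\frac14)$
and $d=1,2$, let~$m_d$ be the periodic function equal to
$1+\eta^{-3}\chi_0(|y|/\eta)$ on~$Q_d$. We set $a:=m_1$ and
$b:=m_2$.

\begin{lemma}\label{Lem.gap2}
For a sufficiently small~$\eta$ there are $\alpha>0$ and
$\lambda_+>2\alpha$ such that both $\sigma(T')$ and $\sigma(T_3)$
are contained in $[0,\alpha]\cup[\lambda_+,\infty)$ and intersect
$(0,\alpha]$.
\end{lemma}
\begin{proof}
Let $X:=a^{-1}\partial_3$, acting from $L^2(\R)$ to
$L^2(\R,a\,\D x_3)$. Then $X^*X=T_3$ and
$XX^*=-a^{-1}\partial_3^2$ have the same non-zero spectrum. So it
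suffices to apply~\eqref{bracketing} to $-m_d^{-1}\Delta$ for
$d=1,2$. Below, $C$ is independent of~$\eta$.

For $d=1$, the test function $\cos\pi y$ gives
$\lambda_1^D\le C\eta^2$. For $d=2$, take the function equal to~$1$
for $|y|\le\eta$, to $\log(2|y|)/\log(2\eta)$ for
$\eta\le|y|\le\frac12$, and to~$0$ elsewhere. Its Dirichlet integral
is $2\pi/|\log2\eta|$, and its squared weighted norm is at least
$\pi/(4\eta)$. In both cases,
$\lambda_1^D\le\alpha:=C\eta/|\log\eta|$.

Let $u\in W^{1,2}(Q_d)$ have zero mean over $B:=\{|y|<\eta\}$, and
let~$u_Q$ be its mean over~$Q_d$. The Poincar\'e inequality on~$B$
and the Sobolev--Poincar\'e inequality on~$Q_d$ give
$$
  \int_B|u|^2\le C\eta^2\int_{Q_d}|\nabla u|^2 \,,
  \qquad
  |u_Q|^2\le|B|^{-1/2}\|u-u_Q\|_{L^4(Q_d)}^2
  \le\frac{C}{\eta}\int_{Q_d}|\nabla u|^2 \,.
$$
It follows that
$\int_{Q_d}m_d|u|^2\le C\eta^{-1}\int_{Q_d}|\nabla u|^2$, \ie\
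$\lambda_2^N\ge\lambda_+:=\eta/C$. For small~$\eta$ we have
$2\alpha<\lambda_+$. Finally, $\lambda_1(k)\in(0,\alpha]$ for
$k\notin2\pi\Z^d$.
\end{proof}

\subsection{Embedded eigenvalues}

It remains to bind a state in this gap. We use a Birman--Schwinger
argument of the kind employed in \cite{DH} and~\cite{KK}.

\begin{proof}[Proof of Theorem~\ref{Thm.uni}]
Let $\tau'>0$ and $\tau_3>0$ be the largest points of $\sigma(T')$
and $\sigma(T_3)$ in $[0,\alpha]$. Put $\lambda_-:=\tau'+\tau_3$ and
$C_0:=2/\tau'$. By Lemma~\ref{Lem.gap2}, the interval
$(\lambda_-,\lambda_+)$ is non-empty and disjoint from $\sigma(T)$.
Fix~$\lambda$ in it and set $t_0:=C_0(\lambda-\lambda_-)$.

By the joint spectral theorem for $T'$ and~$T_3$, the operator
$Y:=T'(T-\lambda)^{-1}$ is bounded and self-adjoint in
$L^2(\R^3,b\,\D x)$, and its spectrum contains the point
$-\tau'/(\lambda-\lambda_-)=-2/t_0$. Hence there is a compactly
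supported~$g_0$ with $(g_0,Yg_0)<-\|g_0\|^2/t_0$. Choose
$\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ on the
support of~$g_0$. Then $K:=\chi Y\chi$ satisfies
$\inf\sigma(K)<-1/t_0$. The resolvent identity yields
$$
  K=\chi\,T'(T+1)^{-1}\chi
  +(\lambda+1)\,\chi\,T'(T+1)^{-1}\,(T-\lambda)^{-1}\chi \,.
$$
The first term is non-negative. The second is compact, because
$T'(T+1)^{-1}$ is bounded and $(T-\lambda)^{-1}\chi$ is compact.
Therefore $\sigma_\mathrm{ess}(K)\subset[0,\infty)$, and the bottom
of $\sigma(K)$ is an eigenvalue $-1/t$ with $0<t<t_0$.

Let~$g$ be a corresponding eigenfunction and
$u:=-t\,(T-\lambda)^{-1}\chi g\in W^{2,2}$. Then
$\chi T'u=-tKg=g$, so that $u\ne0$ and
$$
  (T-\lambda)u=-t\chi^2\,T'u \,.
$$
This is the equation $T_\beta u=\lambda u$ with
$\beta:=b/(1+t\chi^2)$, and this~$\beta$ obeys the required bounds.
The equation is elliptic with smooth coefficients, so~$u$ is smooth
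and Lemma~\ref{Lem.decay} applies. By~\eqref{extraordinary}, the
field $E=\eps_\beta^{-1}\curl(\nabla u\times e_3)$ solves
\eqref{Maxwell}. It decays exponentially with all its derivatives,
and its support is unbounded because
$\curl E=\lambda\nabla u\times e_3$. Thus~$E$ is a localized mode.
The assertion about the spectra is~\eqref{halfline}.
\end{proof}

\end{document}
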